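\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\eo{\epsilon_{\mathrm{opt}}}
\def\eh{\widehat\epsilon_{\mathrm{opt}}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal dimension expanders over small finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=13pt

\begin{abstract}
For $(k,q)\neq(2,2)$, we prove that a random $k$-tuple of $n\times n$ matrices over $\F_q$ is an optimal dimension expander with probability bounded away from zero as $n\to\infty$. No arithmetic condition on $n$ is needed. For all $k\geq2$ and $q$, we find this probability up to an error that decays faster than exponentially in $k^2$, and we characterize the sequences of dimensions along which it tends to $1$.
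\end{abstract}

\maketitle

\section{Introduction}

A tuple $T_1,\dots,T_k\in\Mat_n(F)$ of $k\geq2$ matrices over a field $F$ is an \emph{$\epsilon$-expander} if every subspace $U\leq F^n$ with $\dim U\leq n/2$ satisfies
\[
\dim(U+T_1U+\dots+T_kU)\geq(1+\epsilon)\dim U.
\]
Families with fixed $k$ and $\epsilon>0$ were constructed by Lubotzky and Zelmanov \cite{LZ} in characteristic zero, and by Bourgain and Yehudayoff \cite{Bo,BY} over all fields. Over finite fields they can also be found by a union bound, see \cite[Appendix C]{FG}. Reineke \cite{Re} proved that over an algebraically closed field, $\epsilon$-expanders exist in all dimensions precisely when $\epsilon$ is at most
\[
\eo=\tfrac12\bigl(k+1-\sqrt{k^2-2k+5}\bigr).
\]
As in \cite{JR}, we call $\eo$-expanders \emph{optimal}, whatever the field.

Jezernik and Reineke \cite{JR} recently studied random tuples over $\F_q$. They showed that these reach every coefficient below $\eo$ with high probability, and $\eo$ itself as long as the even dimensions $n=2d$ satisfy the Diophantine condition $d\{\eo d\}\to\infty$. For $k=2$, they used two moments to show that optimality fails with positive probability when $d$ is a Fibonacci number $F_{2j}$. If $q\geq4$, their union bound still produces optimal expanders when the Diophantine condition fails. If $q=2$ or $q=3$, the bound exceeds $1$ in infinitely many dimensions for every $k$, and existence is left open.

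Here we remove the Diophantine condition. We show that the number of obstructions to optimal expansion has, in the limit, at least $k^2$ moments in common with a Poisson variable. This gives upper and lower bounds for the probability of optimal expansion for all $k$ and $q$ and along all dimensions, see Theorem~\ref{thm:main}. Unless $(k,q)=(2,2)$, the probability stays away from zero, so optimal expanders exist in every large dimension. It also follows that the condition of \cite{JR} is necessary for the probability to tend to $1$, see Corollary~\ref{cor:main}. On the way, we show that random tuples do no better than $\eo+5/n$, see Theorem~\ref{thm:converse}. The only large dimensions in which we do not settle existence are $n=2F_{2j}$ for pairs of matrices over $\F_2$.

Poisson laws are known for isotropic $3$-spaces of random alternating bilinear maps \cite{ES}, and for isotropic subspaces of random alternating tensors of order at least three \cite{Me}. Our situation differs in that one obstruction constrains a fixed proportion of the matrix entries, so only boundedly many obstructions can be independent. We use reflection functors to make room for as many as we can. We then pass to a slightly larger representation, in which the obstructions are so numerous that their number is concentrated, and return by cutting with a random hyperplane.

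\section{Random representations and their reflections}

Fix $k\geq2$ and $q$, and put $m=k+1$ and $C_q=\prod_{i\geq1}(1-q^{-i})^{-1}$. Throughout, $n$ tends to infinity, and $\delta$ is a positive constant independent of $n$ that may change from line to line.

A \emph{representation} $M$ of the generalized Kronecker quiver consists of $m$ linear maps $t_0,\dots,t_k\colon M_1\to M_2$ from a \emph{source} to a \emph{sink}, both finite-dimensional over $\F_q$. Its dimension is the vector $(\dim M_1,\dim M_2)$. The Euler form is
\[
\langle x,x'\rangle=x_1x_1'+x_2x_2'-mx_1x_2',
\]
and inside it we let a representation stand for its dimension. We recall that $\langle D,N\rangle=\dim\Hom(D,N)-\dim\Ext(D,N)$, and that $\Ext(D,N)\to\Ext(D',N)$ is onto for every subrepresentation $D'\leq D$.

In a \emph{random} representation of dimension $\beta$, all $m$ maps are independent and uniform. The expected number of its subrepresentations of dimension $\rho$ is
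\begin{equation}\label{eq:mean}
\binom{\beta_1}{\rho_1}_q\binom{\beta_2}{\rho_2}_q q^{-m\rho_1(\beta_2-\rho_2)}\leq C_q^2q^{\langle\rho,\beta-\rho\rangle},
\end{equation}
and the expected number of embeddings of a fixed representation $D$ is at most $q^{\langle D,\beta\rangle}$. Both bounds are asymptotic equalities when the coordinates of $\rho$ and $\beta-\rho$ tend to infinity.

Take a tuple $T_1,\dots,T_k\in\Mat_n(\F_q)$. Passing to annihilators, we see that some $d$-dimensional $U$ has $\dim(U+\sum_iT_iU)\leq e$ if and only if the transposed representation $(1,T_1^\top,\dots,T_k^\top)$ has a subrepresentation of dimension $(n-e,n-d)$. For a random tuple, this representation is, up to isomorphism, a random representation of dimension $(n,n)$ conditioned on $t_0$ being invertible. The exponent in \eqref{eq:mean} becomes $E(d,e)=\langle(n-e,n-d),(e,d)\rangle$. With $\eh=k+1-\eo$, we have by \cite[Lemma 3.2]{JR}
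\begin{equation}\label{eq:E}
E(d,d+r)=-(\eo d-r)(\eh d-r)-(n-2d)((k-1)d-r).
\end{equation}

From now on, $d/n\to1/2$ and $e/n\to(1+\eo)/2$. The map $\sigma(x_1,x_2)=(mx_1-x_2,x_1)$ has determinant $1$ and preserves the Euler form. For a fixed $J\geq1$, we put
\[
\beta=\sigma^J(n,n),\qquad\rho=\sigma^J(n-e,n-d),\qquad\gamma=\beta-\rho .
\]
Let $\Lambda$ be the larger root of $x^2-mx+1$, and let $L=L(k)$ be the largest integer strictly smaller than
\begin{equation}\label{eq:tau}
\tau=\frac{2(\Lambda-1)}{(1-\eo)\Lambda-1}.
\end{equation}
This is the number of copies of $\rho$ that fit into $\beta$ when $J$ is large.

\begin{lemma}\label{lem:numerics}
We have $L(2)=5$, $L(3)=10$, and $L(k)\geq k^2$ in general. If $J$ is large enough, the following hold for large $n$.
\begin{enumerate}
\item $\langle\rho,\rho\rangle\leq-\delta n^2$, $\langle\gamma,\gamma\rangle\leq-\delta n^2$, and $\langle\rho,\gamma\rangle=o(n^2)$.
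\item $\rho_2/\gamma_2-\rho_1/\gamma_1\geq\delta$.
\item All coordinates of $\beta-L\rho$ and $(L+1)\rho-\beta$ are at least $\delta n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $y=1-\eo$ satisfies $y(k-1+y)=1$, so $1/k<y<1/(k-1)$. We find $\tau=5.236\ldots$ for $k=2$, $\tau=10.009\ldots$ for $k=3$, and $\tau>k^2$ for $k\geq4$.\footnote{We have $\tau=2(k-1/\Lambda)(k-1+y)/(2-y-1/\Lambda)$ and $k<\Lambda<k+1$. If $k\geq4$, then $y<2/(k+2)$, so $y=1/(k-1+y)>2/k-1/(k+1)$. Hence $\tau>(k-1/k)(k-1+1/k)/(1-1/k)=k^2+1/k$.}

The vectors $2\rho/n$ and $2\gamma/n$ converge to $\sigma^J(y,1)$ and $\sigma^J(2-y,1)$. For $J=0$, the first claim is a direct calculation, and $\rho_2\gamma_1-\rho_1\gamma_2\sim\eo n^2/2$. Both facts are invariant under $\sigma$. Moreover, $\sigma$ preserves the cone of positive vectors $x$ with $\langle x,x\rangle<0$. This proves the first two claims.

In particular, the limit of $\beta_1/\rho_1$ exceeds that of $\beta_2/\rho_2$. Since $\sigma$ moves the first coordinate to the second place, both limits increase strictly with $J$. The linear form $\Lambda x_1-x_2$ is an eigenform of $\sigma$ for its dominant eigenvalue $\Lambda$, so both tend to $\tau$ as $J\to\infty$. They therefore eventually lie strictly between $L$ and $L+1$.
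\end{proof}

We fix such a $J$. The map $\sigma$ is realized by the reflection functor of \cite{BGP}. Call $M$ \emph{generated} if the map $(t_0,\dots,t_k)\colon M_1^m\to M_2$ is onto. In this case $\sigma M$ has the kernel of this map as its source, $M_1$ as its sink, and the $m$ projections as its maps. For generated $M$ and $M'$ we have $\Hom(M,M')=\Hom(\sigma M,\sigma M')$, as both spaces consist of the maps $M_1\to M_1'$ that respect the kernels.

Let $Z_0$ be the representation $\F_q\to\F_q^k$ in which $t_0=0$ and $t_1(1),\dots,t_k(1)$ form a basis. Then $\Hom(Z_0,M)$ is the kernel of $t_0$ on $M$. The successive reflections of $Z_0$ have nonzero source and only scalar endomorphisms, so they are generated. We put $Z=\sigma^JZ_0$, and note that
\begin{equation}\label{eq:Z}
\langle Z,\beta\rangle=0,\qquad\langle Z,\rho\rangle=d-e\leq-\delta n.
\end{equation}

\begin{lemma}\label{lem:coupling}
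Random representations $M^0$ of dimension $(n,n)$ and $M$ of dimension $\beta$ can be coupled so that the following hold with high probability.
\begin{enumerate}
\item $M^0$ has a subrepresentation of dimension $(n-e,n-d)$ if and only if $M$ has one of dimension $\rho$.
\item The map $t_0$ of $M^0$ is invertible if and only if $\Hom(Z,M)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=\sigma^j(n,n)$ with $0\leq j<J$. A random representation $N$ of dimension $\alpha$ is generated with high probability, and the source of $\sigma N$ is then a uniform subspace of $N_1^m$. A random representation of dimension $\sigma\alpha$ amounts to a random linear map into $N_1^m$. With high probability this map is injective, and its image is then uniform as well. By induction we can arrange that $M\cong\sigma^JM^0$ with high probability. This gives the second claim.

For the first, let $A\leq N_1$ have dimension $x_1$. Then $\dim\sum_it_iA\leq x_2$ if and only if $A^m$ meets the source of $\sigma N$ in dimension at least $mx_1-x_2$. So for $x=\sigma^j(n-e,n-d)$, the representation $N$ has a subrepresentation of dimension $x$ if and only if $\sigma N$ has one of dimension $\sigma x$.
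\end{proof}

\section{The probability of optimal expansion}

Let $p_n$ be the probability that a random $k$-tuple in $\Mat_n(\F_q)$ is an $\eo$-expander. Put $\lambda_n=0$ for odd $n$. For $n=2d$, put
\[
E_n=E(d,d+\lfloor\eo d\rfloor)=-\{\eo d\}\bigl(\eh d-\lfloor\eo d\rfloor\bigr),
\qquad
\lambda_n=C_q^2q^{E_n},
\]
where braces denote the fractional part. Since $\eo$ is irrational, $E_n$ is a negative integer. For every $k$, it equals $-1$ infinitely often.\footnote{The unit $(1-\eo)^{2j}\in(0,1)$ has norm $1$. Write it as $\eo d-r$ with integers $d,r$. Then $d>0$, $r=\lfloor\eo d\rfloor$, and $-E_{2d}$ is its norm.}

\begin{theorem}\label{thm:main}
Let $k\geq2$, let $q$ be a prime power, and let $L\geq k^2$ be the integer defined by \eqref{eq:tau}. Put $a=\lceil(L+1)/2\rceil$ and $b=\lfloor(L+1)/2\rfloor$. As $n\to\infty$, we have
\[
\frac{a-\lambda_n}{\sum_{i<a}(a-i)\lambda_n^i/i!}-o(1)\leq p_n\leq\frac1{\sum_{i\leq b}\lambda_n^i/i!}+o(1)
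\]
and
\[
|p_n-\exp(-\lambda_n)|\leq\frac{\lambda_n^{L+1}}{(L+1)!}+o(1).
\]
\end{theorem}

The bounds of \cite[Theorem 3.7]{JR}, proved there for $k=2$ and $n=2F_{2j}$, are what the first display would give with $a=b=1$. The table shows intervals that contain all limit points of $p_n$ along the worst dimensions, those with $E_n=-1$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$(k,q)$&$\lambda_n$&\cite{JR}&Theorem~\ref{thm:main}&$\exp(-\lambda_n)$\\
\midrule
$(2,2)$&$5.995$&$[0,\,0.143]$&$[0,\,0.017]$&$0.0025$\\
$(2,3)$&$1.062$&$[0,\,0.485]$&$[0.340,\,0.354]$&$0.3456$\\
$(3,2)$&$5.995$&none&$[10^{-5},\,0.006]$&$0.0025$\\
$(3,3)$&$1.062$&none&$[0.345,\,0.346]$&$0.3456$\\
\bottomrule
\end{tabular}
\end{center}

\begin{corollary}\label{cor:main}
Let $k\geq2$ and let $q$ be a prime power.
\begin{enumerate}
\item If $(k,q)\neq(2,2)$, then $\liminf_{n\to\infty}p_n>0$. In particular, optimal expanders over $\F_q$ exist in all sufficiently large dimensions.
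\item We have $p_n\to1$ along a sequence of dimensions tending to infinity if and only if $d\{\eo d\}\to\infty$ along its even members $n=2d$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $q\geq3$, we have $\lambda_n\leq C_3^2/3<1.07$ and $a\geq3$. For $q=2$ and $k\geq3$, we have $\lambda_n\leq C_2^2/2=5.9953\ldots$ and $a\geq6$. This proves the first claim. For the second, the theorem shows that $p_n\to1$ if and only if $\lambda_n\to0$, and $-E_n$ has the same order as $d\{\eo d\}$.
\end{proof}

The proof of the theorem occupies the rest of the section. We let $M$ be a random representation of dimension $\beta$, and $X$ the number of its subrepresentations of dimension $\rho$. We write $E=\langle\rho,\gamma\rangle$ and $\mu=\Ex X\sim C_q^2q^E$.

\subsection{Counting tuples of subrepresentations}

Let $\ell\leq L+1$. Consider an $\ell$-tuple of pairs $R_j=(A_j,B_j)$ of subspaces $A_j\leq M_1$ and $B_j\leq M_2$, each pair of dimension $\rho$. We attach to it the quantities
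\[
\nu=\ell\rho-\dim\sum_jR_j,\qquad c=\beta-\dim\sum_jR_j,\qquad\Delta=\dim\sum_jA_j-\rho_1 .
\]
Thus $\nu$ and $c$ are the dimensions of the kernel and the cokernel of $\bigoplus_jR_j\to M$. We call the number $\nu_1$ the \emph{defect} of the tuple.

\begin{lemma}\label{lem:count}
Let $K\geq0$. Consider the $\ell$-tuples with a given $\nu$ whose $(\ell-1)$-subtuples all have defect at most $K$. The expected number of them that consist of subrepresentations is
\[
\ll\mu^\ell q^{-\langle\nu,c\rangle+m\ell K\rho_2}.
\]
If $K=0$ and $\nu_1c_2=0$, each such tuple consists of subrepresentations with probability exactly $q^{-m\ell\rho_1\gamma_2}$.
\end{lemma}
\begin{proof}
Let $(N_1,N_2)$ be the kernel of $\bigoplus_jR_j\to M$. A linear map on $\sum_jA_j$ sending each $A_j$ into $B_j$ is the same as a family of maps $A_j\to B_j$ whose direct sum sends $N_1$ into $N_2$. The projections $N_1\to A_j$ have kernels of dimension at most $K$. So the restriction map
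\[
\bigoplus_j\Hom(A_j,B_j)\to\Hom\Bigl(N_1,\bigoplus_jB_j\Bigr)
\]
has a cokernel of dimension at most $\ell K\rho_2$. The families in question therefore form a space of dimension at most $\ell\rho_1\rho_2-\nu_1(\ell\rho_2-\nu_2)+\ell K\rho_2$, with equality if $K=0$. The space of all maps $\sum_jA_j\to M_2$ has dimension $(\ell\rho_1-\nu_1)\beta_2$. Hence each $t_i$ respects the tuple with probability at most $q^{-\ell\rho_1\gamma_2+\nu_1c_2+\ell K\rho_2}$, again with equality if $K=0$.

A random $\beta_i\times\ell\rho_i$ matrix has a kernel of dimension $\nu_i$ with probability $\ll q^{-\nu_ic_i}$. So the proportion of tuples with the given $\nu$ is $\ll q^{-\nu_1c_1-\nu_2c_2}$. Multiplying the two estimates gives the claim.
\end{proof}

A tuple with $\ell\leq L$ is in \emph{general position} if $\nu=0$. An $(L+1)$-tuple is in general position if $c=0$ and all its $L$-subtuples are in general position. By Lemma~\ref{lem:numerics}(3), a proportion $1-o(1)$ of all tuples is in general position. So the number $G_\ell$ of $\ell$-tuples of subrepresentations in general position satisfies
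\begin{equation}\label{eq:general}
\Ex G_\ell\sim\mu^\ell\qquad(\ell\leq L+1).
\end{equation}

To dispose of the other tuples, we need $\langle\nu,c\rangle$ to be large. This will come from stability. A representation of dimension $\alpha$ is \emph{semistable} if the dimension $x$ of each subrepresentation satisfies $x_1/\alpha_1\leq x_2/\alpha_2$. Equivalently, each quotient satisfies the reverse inequality.

\begin{lemma}\label{lem:stable}
Let $\kappa$ be $\rho_1/\rho_2$ or $\gamma_1/\gamma_2$, and let $\alpha$ satisfy $\alpha_1\asymp n$ and $\alpha_1\geq\kappa\alpha_2$. With high probability, the dimension $z$ of every quotient of a random representation of dimension $\alpha$ satisfies $z_1\geq\kappa z_2$. In particular, random representations of dimensions $\rho$ and $\gamma$ are semistable with high probability.
\end{lemma}
\begin{proof}
Suppose that $z_1<\kappa z_2$, and put $x=\alpha-z$, so that $x_1>\kappa x_2$. By Lemma~\ref{lem:numerics}(1),
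\[
\langle x,z\rangle\leq(\kappa+\kappa^{-1}-m)x_1z_2\leq-\delta x_1z_2 .
\]
The integers $x_1$ and $z_2$ are positive and $x_1+\kappa z_2>\alpha_1$, so $x_1z_2\gg n$. Now sum \eqref{eq:mean} over the $O(n^2)$ choices of $x$.
\end{proof}

The next lemma is a quantitative form of the slope argument in \cite[Section 3]{Re}.

\begin{lemma}\label{lem:margin}
If $R_1,\dots,R_\ell$ are semistable subrepresentations of dimension $\rho$ and $c_1/\gamma_1\geq c_2/\gamma_2$, then
\[
\langle\nu,c\rangle\geq\frac{\nu_1c_2}{\rho_1\gamma_2}\,(E+\delta n\Delta).
\]
\end{lemma}
\begin{proof}
Put $u_i=\nu_i/\rho_i$, $v_i=c_i/\gamma_i$ and $\theta_i=\rho_i/\gamma_i$. We have $v_1\geq v_2$ by assumption, and $u_2\geq u_1$ because $\bigoplus_jR_j$ is semistable. Expanding the Euler form gives
\[
\langle\nu,c\rangle=u_1v_2E+u_1(v_1-v_2)\rho_1\gamma_1+v_2(u_2-u_1)\rho_2\gamma_2 .
\]
As $u_1\leq\ell$ and $v_2\leq1$, the last two terms add up to $\gg u_1v_2n^2(v_1-v_2+\theta_2(u_2-u_1))$. Finally, $v_i=1-(\ell-1-u_i)\theta_i$ and $\ell-1-u_1=\Delta/\rho_1$. So Lemma~\ref{lem:numerics}(2) gives
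\[
v_1-v_2+\theta_2(u_2-u_1)=(\ell-1-u_1)(\theta_2-\theta_1)\gg\Delta/n.\qedhere
\]
\end{proof}

\subsection{Random matrices do not beat the optimal coefficient}

We first treat the case $E\to\infty$. Here we use only the properties listed in Lemma~\ref{lem:numerics}, so the result also applies with $\beta+(1,0)$ in place of $\beta$.

\begin{proposition}[concentration]\label{prop:concentration}
Suppose that $E\to\infty$. There is a set $\cS$ of subrepresentations of $M$ of dimension $\rho$ such that $\Ex(X-|\cS|)=o(\mu)$ and, in probability,
\[
|\cS|/\mu\to1\qquad\text{and}\qquad\mu^{-\ell}\sum q^{\nu_1}\to0\quad(2\leq\ell\leq L).
\]
The sum runs over the $\ell$-tuples of distinct members of $\cS$ with positive defect.
\end{proposition}
\begin{proof}
Let $\cS_0$ consist of the subrepresentations $R$ of dimension $\rho$ for which $R$ and $M/R$ are semistable. Given that a pair of subspaces is a subrepresentation $R$, both $R$ and $M/R$ are random representations. So $\Ex(X-|\cS_0|)=o(\mu)$ by Lemma~\ref{lem:stable}. Lemma~\ref{lem:margin} applies to every tuple from $\cS_0$, since $M/\sum_jR_j$ is a quotient of $M/R_1$.

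Members of $\cS_0$ are generated, so distinct members have distinct sources. Call two of them \emph{close} if $1\leq\Delta\leq\rho_1/2$. For a close pair, in the notation of the last proof, $u_1=1-\Delta/\rho_1$ and $v_2=1-(1-u_2)\theta_2\geq u_1$. Thus $u_1v_2\geq\max(1/4,1-2\Delta/\rho_1)$. Since $E=o(n^2)$, Lemma~\ref{lem:margin} gives $\langle\nu,c\rangle\geq E+\delta n$. By Lemma~\ref{lem:count} with $K=0$, the expected number of close pairs is $\ll n^2\mu q^{-\delta n}$. We obtain $\cS$ from $\cS_0$ by deleting all members of close pairs. Then $\Ex(X-|\cS|)=o(\mu)$.

For $2\leq\ell\leq L$, a tuple of distinct members of $\cS$ has $\Delta>\rho_1/2$ and $c_2\geq\beta_2-L\rho_2\gg n$. Hence
\begin{equation}\label{eq:linear}
\langle\nu,c\rangle\geq\delta n\nu_1 .
\end{equation}
By Lemma~\ref{lem:count}, pairs of positive defect contribute $o(\mu^2)$ to $\Ex|\cS|(|\cS|-1)$, and the other pairs contribute at most $\mu^2$. Chebyshev's inequality now gives $|\cS|/\mu\to1$.

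Let $U_\ell(K)$ be the number of $\ell$-tuples of distinct members of $\cS$ with defect larger than $K$, so that $U_1(0)=0$. We separate the tuples that have an $(\ell-1)$-subtuple of defect larger than $K$, and apply Lemma~\ref{lem:count} and \eqref{eq:linear} to the rest. For all integers $K,K'\geq0$, this gives
\[
U_\ell(K')\leq\ell\,|\cS|\,U_{\ell-1}(K)+U',\qquad\Ex U'\ll n^2\mu^\ell q^{-\delta n(K'+1)+m\ell K\rho_2}.
\]
We use this in two inductions on $\ell$, together with Markov's inequality. Taking $K=K'=0$ shows that $U_\ell(0)=o(\mu^\ell)$ in probability. Choosing constants $K_1=0,K_2,\dots,K_L$, each large enough in terms of the previous one, shows that $U_\ell(K_\ell)=o(\mu^\ell q^{-L\rho_1})$ in probability. The sum in the statement is at most $q^{K_\ell}U_\ell(0)+q^{L\rho_1}U_\ell(K_\ell)$.
\end{proof}

This already gives a converse to \cite[Theorem 3.3]{JR}. Here and later we use the following fact from the proof of \cite[Theorem 3.4]{JR}, which is a union bound based on \eqref{eq:E}.
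\begin{equation}\label{eq:small}
\parbox{0.85\textwidth}{With high probability, a random tuple expands every subspace of dimension less than $n/2$ by a factor of at least $1+\eo$.}
\end{equation}

\begin{theorem}\label{thm:converse}
With high probability, the largest $\epsilon$ for which a random $k$-tuple in $\Mat_n(\F_q)$ is an $\epsilon$-expander satisfies $|\epsilon-\eo|\leq5/n$.
\end{theorem}
\begin{proof}
The map $t_0$ is invertible with probability at least $1/C_q$, so events of high probability remain so when we condition on this. Let $d=\lfloor n/2\rfloor$. For $r=\lfloor\eo d\rfloor+2$, formula \eqref{eq:E} gives $E(d,d+r)\geq(\eh-k+1)d\to\infty$. By Proposition~\ref{prop:concentration} and Lemma~\ref{lem:coupling}, with high probability $\epsilon\leq r/d\leq\eo+5/n$. For even $n$ and $r=\lfloor\eo d\rfloor-1$, we have $E(d,d+r)\to-\infty$. So \eqref{eq:mean} and \eqref{eq:small} give $\epsilon\geq\eo-2/n$ with high probability.
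\end{proof}

\subsection{Moments at the threshold}

From now on, $n$ runs through a sequence along which $E$ is constant. We put $\lambda=C_q^2q^E$ and write $(x)_\ell=x(x-1)\cdots(x-\ell+1)$. We must show that the expectations \eqref{eq:general} do not come from rare representations with very many subrepresentations.

\begin{proposition}[higher moments]\label{prop:moments}
With high probability, $G_\ell=(X)_\ell$ for all $\ell\leq L+1$. For $\ell\leq L$ and each fixed $t>L$, we have
\[
\Ex[G_\ell;\,X>t]\leq\frac{\lambda^{L+1}}{t-L}+o(1).
\]
\end{proposition}
\begin{proof}
Take a random representation $M^+$ of dimension $\beta+(1,0)$, and obtain $M$ by restricting it to an independent uniform hyperplane $H$ of its source. For $M^+$, the exponent is $E+\rho_1$ and the mean is asymptotic to $\lambda q^{\rho_1}$. Let $\cS$ be the set given by Proposition~\ref{prop:concentration} for $M^+$. Choose an event $\Omega$ of high probability, depending only on $M^+$, on which the limits in that proposition hold uniformly. Let $Y\leq X$ be the number of members of $\cS$ whose source lies in $H$.

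A subspace of dimension $x$ lies in $H$ with probability at most $q^{-x}$, and with probability $\sim q^{-x}$ if its codimension tends to infinity. It follows that $\Ex(X-Y)=o(1)$ and
\begin{equation}\label{eq:thinning}
\Ex[(Y)_\ell;\,\Omega]=\lambda^\ell+o(1)\qquad(\ell\leq L).
\end{equation}
Indeed, the sources of an $\ell$-tuple span a space of dimension $\ell\rho_1-\nu_1$, so the tuples of positive defect contribute $o(1)$ to \eqref{eq:thinning}, and the others contribute $\lambda^\ell+o(1)$.

For $\ell\leq L$, call an $\ell$-tuple of subrepresentations of $M$ \emph{regular} if $\nu=0$, each $R_j$ is semistable, and the dimension $z$ of every quotient of $M/\sum_jR_j$ satisfies $z_1/\gamma_1\geq z_2/\gamma_2$. Given that a tuple with $\nu=0$ consists of subrepresentations, the $R_j$ and $M/\sum_jR_j$ are random representations. The latter has dimension $\gamma-(\ell-1)\rho$, to which Lemma~\ref{lem:stable} applies by Lemma~\ref{lem:numerics}(2). So the expected number of regular $\ell$-tuples is $\lambda^\ell+o(1)$. The expected number of all $\ell$-tuples of defect zero is at most $\mu^\ell$, so only $o(1)$ of these are irregular. Hence the number $I_\ell$ of irregular tuples among those counted by $(Y)_\ell$ satisfies $\Ex[I_\ell;\,\Omega]=o(1)$.

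Let $W$ be the number of $(L+1)$-tuples of subrepresentations of $M$ whose $L$-subtuples are all regular. Such a tuple has $\nu_1\geq(L+1)\rho_1-\beta_1\gg n$ and $\Delta\geq\rho_1$. If $c_2>0$, Lemma~\ref{lem:margin} gives $\langle\nu,c\rangle\gg n$. If $c_2=0<c_1$, then $\langle\nu,c\rangle=\nu_1c_1\gg n$. By Lemma~\ref{lem:count} with $K=0$, the expected number of these tuples with $c\neq0$ is $o(1)$. The others are in general position, so $\Ex W\leq\lambda^{L+1}+o(1)$. With high probability $X=Y$ and all $I_\ell$ vanish, so the first claim follows.

For the second claim, let $Y>t$. Then $(Y)_{L+1}\leq W+(L+1)(Y-L)I_L$, and dividing by $Y-L$ gives
\[
(Y)_\ell\leq(Y)_L\leq\frac W{t-L}+(L+1)I_L .
\]
Together with \eqref{eq:thinning}, this yields
\[
\Ex[(Y)_\ell;\,Y\leq t]\geq\lambda^\ell-\frac{\lambda^{L+1}}{t-L}-o(1).
\]
The bounded variables $(Y)_\ell\mathbf 1_{Y\leq t}$ and $G_\ell\mathbf 1_{X\leq t}$ agree with high probability. So the same lower bound holds for $\Ex[G_\ell;\,X\leq t]$, and we subtract it from \eqref{eq:general}.
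\end{proof}

\subsection{Invertibility of the first map}

We next show that conditioning on $t_0$ being invertible does not change these moments. We do this through the moments of $|\Hom(Z,M)|$, that is, by counting homomorphisms from $D=Z\otimes\F_q^s$ to $M$ for fixed $s\geq1$.

\begin{lemma}\label{lem:Z}
A subrepresentation $D'\leq D$ has $\langle D',\beta\rangle=0$ if $D'=Z\otimes V$ for a subspace $V\leq\F_q^s$. Otherwise $\langle D',\beta\rangle\geq n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:coupling}, some representation $N$ of dimension $\beta$ has $\Hom(Z,N)=0$. By \eqref{eq:Z} it has $\Ext(Z,N)=0$, and so $\Ext(D',N)=0$. Hence $\langle D',\beta\rangle$ is a nonnegative multiple of $n$. The vector $\dim Z=\sigma^J(1,k)$ is primitive, so the form $\langle\,\cdot\,,\beta\rangle$ vanishes on no proper nonzero subrepresentation of $Z$. Thus $Z$ is a simple object in the abelian category of representations that are semistable for this form \cite{Ki}, and its endomorphisms are scalars. The $D'$ with $\langle D',\beta\rangle=0$ are the subobjects of $Z^s$ in this category, and these are the $Z\otimes V$.
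\end{proof}

\begin{proposition}[independence]\label{prop:independence}
Let $1\leq\ell\leq L+1$. Given that a fixed $\ell$-tuple in general position consists of subrepresentations, the probability that $\Hom(Z,M)=0$ tends to $1/C_q$, uniformly in the tuple.
\end{proposition}
\begin{proof}
We begin by describing the conditional law of $M$. If $\ell\leq L$, put $N=\bigoplus_jR_j\leq M$ and $\eta=\beta-\ell\rho$. The $R_j$ are random representations, and given $N$, the maps $t_i$ are uniform on a complement of the source of $N$.

If $\ell=L+1$, let $N$ be the kernel of the surjection $\bigoplus_jR_j\to M$, and put $\eta=\beta-L\rho$. Then $N$ embeds in each $R_j$, with a quotient $Q_j$ of dimension $\eta$, and
\begin{equation}\label{eq:beta}
\beta=(\ell-1)\dim N+\ell\eta .
\end{equation}
As in the proof of Lemma~\ref{lem:count}, choosing $M$ amounts to choosing the maps of $N$ and extending them to each $R_j$. So $N,Q_1,\dots,Q_\ell$ are independent random representations, and given these, the classes $\xi_j\in\Ext(Q_j,N)$ of the $R_j$ are independent and uniform. Since $R_j$ contains the prescribed subrepresentation $N$, we do not treat it as a random representation in this case.

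\smallskip\noindent\emph{Small subrepresentations of $N$.}
We claim that with high probability, every nonzero subquotient $P$ of $D$ that embeds in $N$ satisfies
\begin{equation}\label{eq:typical}
\#\{P\hookrightarrow N\}\leq n^{O(1)}q^{\langle P,N\rangle}\qquad\text{and}\qquad\langle P,\eta\rangle\geq\delta n .
\end{equation}
There are only finitely many $P$. By Markov's inequality, with high probability each of them has at most $nq^{\langle P,\alpha\rangle}$ embeddings in a random representation of dimension $\alpha$. Those that do embed thus have $\langle P,\alpha\rangle\geq-O(\log n)$.

Let $\ell\leq L$. A small subrepresentation of $N$ has a filtration whose factors embed in the $R_j$. So $\langle P',\rho\rangle\geq-O(\log n)$ for all $P'\leq P$. Sorting homomorphisms by their kernel $P'$, we get $|\Hom(P,R_j)|\leq n^{O(1)}q^{\langle P,\rho\rangle}$, and the first bound follows. Now write $\dim P=u\rho+(0,z)$ with real $u\geq0$ and $z$. Then
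\[
\langle P,\rho\rangle=u\langle\rho,\rho\rangle+z\rho_2,\qquad\langle P,\eta\rangle=u\langle\rho,\eta\rangle+z\eta_2 .
\]
If $u=0$, then $z\geq1$. Otherwise $u\asymp1/n$, and the first identity forces $z\gg1$. Since $\langle\rho,\eta\rangle=E-(\ell-1)\langle\rho,\rho\rangle\geq E$, the second identity gives $\langle P,\eta\rangle\gg n$.

Let $\ell=L+1$. Here $N$ is itself random, of dimension $\nu=L\rho-\gamma$, so the first bound holds and $\langle P,\nu\rangle\geq-O(\log n)$. Lemma~\ref{lem:numerics}(2) gives $\eta_1/\eta_2\geq\rho_1/\rho_2+\delta$, and since $\nu+\eta=\rho$, also $\eta_1/\eta_2\geq\nu_1/\nu_2+\delta$. For $x=\dim P$ we have
\[
\frac{\langle P,\eta\rangle}{\eta_2}=\frac{\langle P,\nu\rangle}{\nu_2}+x_1\Bigl(\frac{\eta_1}{\eta_2}-\frac{\nu_1}{\nu_2}\Bigr).
\]
This is $\gg1$ if $x_1\geq1$, and it equals $x_2\geq1$ if $x_1=0$. The claim is proved.

\smallskip
We now condition on an $N$ satisfying \eqref{eq:typical}, and show that
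\begin{equation}\label{eq:hom}
\Ex|\Hom(D,M)|\to\#\{V\leq\F_q^s\}.
\end{equation}

\smallskip\noindent\emph{The case $\ell\leq L$.}
Sort the homomorphisms $\phi\colon D\to M$ by $D'=\ker\phi$ and $D''=\phi^{-1}(N)$. Given $\phi$ on $D''$, the expected number of extensions that embed $D/D''$ in $M/N$ is $\sim q^{\langle D/D'',\beta\rangle}=q^{-\langle D'',\beta\rangle}$. By \eqref{eq:typical}, the pair $D'\leq D''$ thus contributes at most
\[
n^{O(1)}q^{-\langle D',\beta\rangle-\langle D''/D',\eta\rangle}.
\]
By Lemma~\ref{lem:Z} and \eqref{eq:typical}, this is $o(1)$ unless $D'=D''=Z\otimes V$. Each of these remaining pairs contributes $1+o(1)$.

\smallskip\noindent\emph{The case $\ell=L+1$.}
We use the exact sequence
\[
0\to N^\ell/N\to M\to\bigoplus_jQ_j\to0,
\]
where $N$ is embedded diagonally. A family of homomorphisms $\phi_j\colon D\to Q_j$ lifts to $M$ if and only if the classes $\phi_j^*\xi_j\in\Ext(D,N)$ all coincide. It then has $|\Hom(D,N)|^{\ell-1}$ lifts. Sort the families by the kernels $D_j=\ker\phi_j$. The expected number of choices for $\phi_j$ is $\sim q^{\langle D/D_j,\eta\rangle}$. The class $\phi_j^*\xi_j$ is uniform in the kernel of $\Ext(D,N)\to\Ext(D_j,N)$, which has codimension $e_j=\dim\Ext(D_j,N)$. Let $e_*\geq\max_je_j$ be the codimension of the intersection of these kernels. The classes coincide with probability $|\Ext(D,N)|^{1-\ell}q^{\sum_je_j-e_*}$. Multiplying and using \eqref{eq:beta}, we see that $(D_j)_j$ contributes $\sim q^\omega$, where
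\[
\omega=\sum_j\Bigl(\frac{\ell-1}\ell e_j-\langle D_j,\eta\rangle\Bigr)-\Bigl(e_*-\frac1\ell\sum_je_j\Bigr).
\]

Let $D_j'$ be the most frequent kernel of a homomorphism $D_j\to N$. Then $D_j/D_j'$ embeds in $N$, and \eqref{eq:typical} gives $e_j\leq-\langle D_j',N\rangle+O(\log n)$. By \eqref{eq:beta}, the $j$-th term of the first sum is at most
\[
-\frac1\ell\langle D_j',\beta\rangle-\langle D_j/D_j',\eta\rangle+O(\log n).
\]
So every term is at most $O(\log n)$, and $\omega\leq-\delta n$ unless $D_j=Z\otimes V_j$ for all $j$.

It remains to treat kernels of this form. A nonzero quotient $P$ of $Z$ that embeds in $N$ would have $\langle P,\beta\rangle>0$ by \eqref{eq:beta} and \eqref{eq:typical}, contradicting Lemma~\ref{lem:Z}. Thus $\Hom(Z,N)=0$, and $\Ext(Z,N)$ has dimension $x=-\langle Z,N\rangle=-\ell\langle Z,\rho\rangle\gg n$. We have $e_j=x\dim V_j$ and $e_*=x\dim\sum_jV_j$, and the first sum in $\omega$ vanishes by \eqref{eq:beta}. Hence $\omega=0$ if the $V_j$ all coincide, and $\omega\leq-\delta n$ otherwise. This proves \eqref{eq:hom}.

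\smallskip\noindent\emph{Conclusion.}
Let $h=\dim\Hom(Z,M)$. Then
\[
|\Hom(D,M)|=q^{sh}=\sum_{i\leq s}\binom si_q\binom hi_q|\GL_i(\F_q)|.
\]
Fix $s_0$, and condition on an $N$ satisfying \eqref{eq:typical} for all $s\leq s_0$. By induction, \eqref{eq:hom} gives $\Ex\binom hs_q\to1/|\GL_s(\F_q)|$ for these $s$. The sum $\sum_{s\leq s_0}(-1)^sq^{\binom s2}\binom hs_q$ equals $1$ for $h=0$, and $(-1)^{s_0}q^{\binom{s_0+1}2}\binom{h-1}{s_0}_q$ for $h\geq1$. It therefore bounds $\mathbf 1_{h=0}$ from above or below, according to the parity of $s_0$. Letting $n\to\infty$ and then $s_0\to\infty$, we get from Euler's identity that
\[
\P(h=0)\to\sum_{s\geq0}\frac{(-1)^sq^{\binom s2}}{|\GL_s(\F_q)|}=\frac1{C_q}.\qedhere
\]
\end{proof}

\subsection{From moments to probabilities}

The last step is a sieve. The weights below are those of Selberg's upper and lower bound sieves \cite{Se}, written in terms of Charlier polynomials.

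\begin{lemma}\label{lem:sieve}
Let $Y$ be a random nonnegative integer with $\Ex(Y)_\ell=\lambda^\ell$ for $\ell\leq L$ and $\Ex(Y)_{L+1}\leq\lambda^{L+1}$. Put $w_i=\lambda^i/i!$, and let $a,b$ be as in Theorem~\ref{thm:main}. Then
\[
\frac{a-\lambda}{\sum_{i<a}(a-i)w_i}\leq\P(Y=0)\leq\frac1{\sum_{i\leq b}w_i},
\qquad|\P(Y=0)-\exp(-\lambda)|\leq w_{L+1}.
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be Poisson with mean $\lambda$. Every polynomial $f$ of degree at most $L+1$ with positive leading coefficient satisfies $\Ex f(Y)\leq\Ex f(\Pi)$. Define polynomials $\chi_i$ of degree $i$ by $\sum_i\chi_i(x)z^i=\exp(\lambda z)(1-z)^x$. From the generating function, the $\chi_i(\Pi)$ are orthogonal, and
\[
\Ex\chi_i(\Pi)^2=\chi_i(0)=w_i,\qquad\chi_i(x+1)=\chi_i(x)-\chi_{i-1}(x).
\]

For the upper bound, take $g=\sum_{i\leq b}\chi_i$. Then $g(0)^2\,\P(Y=0)\leq\Ex g(Y)^2\leq\Ex g(\Pi)^2=g(0)$.

For the lower bound, take $g=\sum_{i<a}(a-i)\chi_i$, so that $g(x+1)=\sum_{i<a}\chi_i(x)$. Since $\Ex\,\Pi g(\Pi)^2=\lambda\Ex g(\Pi+1)^2$, we get\footnote{The last two expressions differ by $\sum_{i<a}(\lambda(a-i-1)-i(a-i))w_i$, which telescopes to $0$ because $\lambda w_i=(i+1)w_{i+1}$.}
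\begin{align*}
g(0)^2\,\P(Y=0)&\geq\Ex(1-Y)g(Y)^2\geq\Ex(1-\Pi)g(\Pi)^2\\
&=\sum_{i<a}\bigl((a-i)^2-\lambda\bigr)w_i=(a-\lambda)g(0).
\end{align*}

Finally, by the Bonferroni inequalities, both $\P(Y=0)$ and $\exp(-\lambda)$ lie between $\sum_{i\leq L}(-1)^iw_i$ and $\sum_{i\leq L+1}(-1)^iw_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that every sequence of dimensions has a subsequence along which the bounds hold. Along odd $n$, we have $p_n\to1$ by \eqref{eq:small}, as required. So let $n=2d$ and $e=d+\lfloor\eo d\rfloor$, which gives $E=E_n$. Write $\mathcal I$ for the event $\Hom(Z,M)=0$. By Lemma~\ref{lem:coupling} and \eqref{eq:small},
\[
\P(\mathcal I)\to1/C_q,\qquad p_n=\P(X=0\mid\mathcal I)+o(1).
\]
If $E\to-\infty$, then $\lambda_n\to0$ and $p_n\to1$, and the bounds hold. We may thus assume that $E$ is constant, so that $\lambda_n=\lambda$. Since $\Ex X$ is bounded, we may also assume that the law of $X$ given $\mathcal I$ converges to the law of a random integer $Y$.

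By \eqref{eq:general} and Proposition~\ref{prop:independence}, we have $\Ex[G_\ell\mid\mathcal I]\to\lambda^\ell$ for $\ell\leq L+1$. For fixed $t>L$, the first part of Proposition~\ref{prop:moments} gives
\[
\Ex[(Y)_\ell;\,Y\leq t]=\lim_{n\to\infty}\Ex[G_\ell\mathbf 1_{X\leq t}\mid\mathcal I]\leq\lambda^\ell .
\]
If $\ell\leq L$, the second part shows that this limit is at least $\lambda^\ell-C_q\lambda^{L+1}/(t-L)$. Letting $t\to\infty$, we see that $Y$ satisfies the assumptions of Lemma~\ref{lem:sieve}. Since $p_n\to\P(Y=0)$, the theorem follows.
\end{proof}

\begin{remark}
For $k=2$, we have $E_n\leq-4$ for all even $n$ other than $n=2F_{2j}$.\footnote{With $r=\lfloor\eo d\rfloor$, the number $-E_n=d^2-3dr+r^2$ is congruent to $(d+r)^2$ modulo $5$, so it is neither $2$ nor $3$. If it is $1$, the descent $(d,r)\mapsto(r,3r-d)$ ends at $(1,0)$, so $d=F_{2j}$.} So $p_n$ stays away from zero outside this sequence also for $q=2$. Along it, $\lambda_n$ exceeds $a=3$, and we do not know whether optimal pairs over $\F_2$ exist for all large $j$. This would follow from $p_n=\exp(-\lambda_n)+o(1)$, which we expect for all $k$ and $q$ but have not proved.
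\end{remark}

\begin{thebibliography}{BGP73}

\bibitem[BGP73]{BGP}
I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev.
Coxeter functors and Gabriel's theorem.
\emph{Russian Math. Surveys}, 28(2):17--32, 1973.

\bibitem[Bou09]{Bo}
J.~Bourgain.
Expanders and dimensional expansion.
\emph{C. R. Math. Acad. Sci. Paris}, 347:357--362, 2009.

\bibitem[BY13]{BY}
J.~Bourgain and A.~Yehudayoff.
Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders.
\emph{Geom. Funct. Anal.}, 23(1):1--41, 2013.

\bibitem[ES25]{ES}
S.~Eberhard and L.~Sabatini.
Probabilistic construction of some extremal $p$-groups.
\emph{J. Algebra}, 2025.

\bibitem[FG14]{FG}
M.~A. Forbes and V.~Guruswami.
Dimension expanders via rank condensers.
arXiv:1411.7455, 2014.

\bibitem[JR26]{JR}
U.~Jezernik and M.~Reineke.
Optimality of finite field dimension expanders.
arXiv:2610.32394, 2026.

\bibitem[Kin94]{Ki}
A.~D. King.
Moduli of representations of finite-dimensional algebras.
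\emph{Quart. J. Math. Oxford}, 45:515--530, 1994.

\bibitem[LZ08]{LZ}
A.~Lubotzky and E.~Zelmanov.
Dimension expanders.
\emph{J. Algebra}, 319(2):730--738, 2008.

\bibitem[Met26]{Me}
P.~Methawisal.
Poisson laws and exterior stability for random alternating tensors.
arXiv:2609.14340, 2026.

\bibitem[Rei22]{Re}
M.~Reineke.
Dimension expanders via quiver representations.
arXiv:2202.07334, 2022.

\bibitem[Sel91]{Se}
A.~Selberg.
Lectures on sieves.
In \emph{Collected Papers}, volume II. Springer, 1991.

\end{thebibliography}

\end{document}
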